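\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{\bf A recipe theorem for the topological Tutte polynomial of delta-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{EMS}, Ellis-Monaghan and Sarmiento gave sufficient conditions for an invariant of ribbon graphs to be an evaluation of the Bollob\'as--Riordan polynomial $R(G;x,y,z,w)$. We prove a recipe theorem that is necessary and sufficient, allows general deletion--contraction coefficients, and holds for delta-matroids as well as ribbon graphs. It covers the class of all delta-matroids and the even, binary, representable and vf-safe classes. The proof rests on an analogue of the classification of surfaces for these classes. A single three-element delta-matroid decides whether the orientability variable $w$ survives. We conclude by answering a question from \cite{EMS}: we give two ribbon graphs that $R$ distinguishes but its specialization at $w=1$ does not.
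\end{abstract}

\section{Introduction}

The classical recipe theorem, which grew out of work of Tutte~\cite{Tut47} and Brylawski~\cite{Bry72} (see also Oxley and Welsh~\cite{OW79}), computes any multiplicative deletion--contraction invariant from the Tutte polynomial and a few initial values. Much of its usefulness comes from its validity for all matroids, graphic or not. Here we establish a theorem of the same scope for the topological Tutte polynomial, where delta-matroids take the place of matroids.

Bollob\'as and Riordan~\cite{BR01,BR02} introduced the ribbon graph polynomial $R(G;x,y,z,w)$. They showed that its coefficients span the invariants of connected ribbon graphs that satisfy deletion--contraction on non-loop edges. Ellis-Monaghan and Sarmiento~\cite[Theorem 3.1]{EMS} turned this into a recipe for multiplicative invariants. Their theorem takes the deletion and contraction coefficients to be $1$, and requires two auxiliary ring elements satisfying three equations. The latter requirement excludes, for instance, the number of spanning quasi-trees. Avohou, Ben Geloun and Hounkonnou~\cite{ABH} later gave versions for ribbon graphs with half-edges.

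Chun, Moffatt, Noble and Rueckriemen~\cite{CMNR1,CMNR2} showed that $R(G)$ depends only on the delta-matroid of $G$, and extended $R$ to all delta-matroids. Universality theorems for delta-matroids were found by Krajewski, Moffatt and Tanasa~\cite{KMT} and by Dupont, Fink and Moci~\cite{DFM}. These prescribe a recurrence at every element, ribbon loops included, and lead to a two-variable specialization of $R$. Huggett and Moffatt~\cite{HM} and Moffatt and Thompson~\cite{MT} obtain full recurrences for larger polynomials by changing the class of embedded objects. We know of no universality theorem for delta-matroids under the weaker recurrence of \cite{BR02,EMS}, which imposes nothing at ribbon loops.

The obstacle is that the proofs in \cite{BR02,EMS} depend on canonical forms for chord diagrams. Moffatt and Mphako-Banda~\cite{MM} found such forms for binary delta-matroids using handle slides, and asked for a version beyond the binary case. Avohou~\cite{Avo} showed that handle slides are essentially confined to that case. We use a different move, contraction of an element that is not a ribbon loop, and obtain canonical forms for all the classes named in the abstract (Theorem~\ref{canon}).

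We then prove the recipe theorem (Theorem~\ref{recipe}). An invariant is determined by three parameters $a,b,c$, and we find all the relations among them. For ribbon graphs and binary delta-matroids the only relation is $b^3=bc$. For all delta-matroids, and already for the vf-safe ones, it becomes $b^2=c$, and the variable $w$ disappears. The ribbon graph case (Theorem~\ref{ribbon}) contains the formula of \cite{EMS}. With unit coefficients that case could also be extracted from \cite{BR02}, so the main advance is the passage to delta-matroids. Finally, we settle the question raised in \cite{EMS} of whether $w$ carries information that the other three variables do not (Theorem~\ref{wneeded}).

\section{Preliminaries}\label{prelim}

We follow \cite{BR02} for ribbon graphs and \cite{CMNR1} for delta-matroids, and recall only what we need. Braces are omitted from small sets. Classes are closed under isomorphism, and functions on them are isomorphism invariant.

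A \emph{delta-matroid} $D=(E,\F)$ is a finite set $E$ with a nonempty family $\F$ of \emph{feasible} subsets satisfying \emph{symmetric exchange}: if $X,Y\in\F$ and $u\in X\sd Y$, then $X\sd\{u,v\}\in\F$ for some $v\in X\sd Y$, possibly $v=u$~\cite{Bou87}. It is \emph{normal} if $\emptyset\in\F$. It is \emph{even} if all feasible sets have the same parity, and \emph{odd} otherwise. A \emph{loop} lies in no feasible set and a \emph{coloop} lies in all of them.

The deletion $D\setminus e$ keeps the feasible sets avoiding $e$. The contraction $D/e$ keeps those containing $e$, and removes $e$ from them. For a loop or a coloop, the operation that would leave no feasible set is defined to equal the other. These operations commute, and we put $D|A=D\setminus(E-A)$. The \emph{twist} $D*A$ has feasible sets $X\sd A$ for $X\in\F$. The \emph{loop complementation} $D+e$ has feasible family $\F\sd\{X\cup e: e\notin X\in\F\}$. A \emph{twisted dual} of $D$ results from a sequence of twists and loop complementations, and $D$ is \emph{vf-safe} if all its twisted duals are delta-matroids.

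The feasible sets of minimum size are the bases of a matroid $D_{\min}$, whose loops are the \emph{ribbon loops} of $D$. An element is \emph{ordinary} if it is neither a ribbon loop nor a coloop. Let $r(D)$ be the rank of $D_{\min}$, and let $n(D)=|E|-r(D)$. Let $g(D)$ be the \emph{width}, the largest difference between the sizes of two feasible sets. Put $t(D)=0$ if $D$ is even and $t(D)=1$ if it is odd. We abbreviate $r(D|A)$ to $r(A)$, and similarly for $n,g,t$. The Bollob\'as--Riordan polynomial is
\[
R(D;x,y,z,w)=\sum_{A\subseteq E}(x-1)^{r(E)-r(A)}y^{n(A)}z^{g(A)}w^{t(A)},\qquad w^2=w .
\]

For a symmetric or alternating matrix $M$ over a field, the index sets of the nonsingular principal submatrices form a delta-matroid $D(M)$. The twists of $D(M)$ are said to be \emph{represented} by $M$. Minors of such delta-matroids are representable by matrices of the same kind, and the normal ones are again of the form $D(M')$~\cite{Bou88}. \emph{Binary} means representable by a symmetric matrix over $GF(2)$.

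The spanning quasi-trees of a ribbon graph $G$ form a binary delta-matroid $D(G)$. We use the following facts from \cite{CMNR1}. The map $G\mapsto D(G)$ respects deletion and contraction, and takes disjoint unions and one-point joins to direct sums. The matroid $D(G)_{\min}$ is the cycle matroid of $G$. The width is the Euler genus $k(G)-bc(G)+n(G)$, where $k$ counts components and $bc$ counts boundary components. Finally, $D(G)$ is even exactly when $G$ is orientable. Hence $R(D(G))=R(G)$.

Four small delta-matroids will recur:
\begin{gather*}
L=(1,\{\emptyset\}),\qquad P=(1,\{\emptyset,1\}),\qquad T=(12,\{\emptyset,12\}),\\
S=(123,\{\emptyset,12,13,23,123\}).
\end{gather*}
The first three come from an untwisted loop, a twisted loop, and two interlaced untwisted loops. The fourth is not binary, since a symmetric $3\times3$ matrix over $GF(2)$ with zero diagonal is singular. We write $D^k$ for the direct sum of $k$ copies of $D$.

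The \emph{union} $D_1\vee D_2$ has ground set $E_1\cup E_2$, and its feasible sets are the unions of two disjoint sets $X_1\in\F_1$ and $X_2\in\F_2$. It is a delta-matroid whenever it has a feasible set. This follows from Bouchet and Cunningham~\cite{BC95}: sums of jump systems, and their nonempty intersections with boxes, are jump systems, and delta-matroids are the jump systems of $0$--$1$ vectors. We write $U_{m,Z}$ for the uniform matroid of rank $m$ on $Z$.

The \emph{parallel extension} of $D$ at $h$ by a new element $e$ has feasible family $\F\cup\{(X-h)\cup e:h\in X\in\F\}$. It equals $((D*h)\vee U_{1,\{e,h\}})*\{e,h\}$, so it is a delta-matroid.

\begin{defi}
A delta-matroid has the \emph{odd exchange property} if, whenever $X,Y$ are feasible and $|X\sd Y|$ is odd, $X\sd u$ is feasible for some $u\in X\sd Y$. We denote the class of these delta-matroids by $\OO$.
\end{defi}

Closely related conditions arise in the study of strong delta-matroids by Calvert, Dermenjian, Fink and Smith~\cite{CDFS}. We make no claim of novelty for the next two lemmas, and prove them for completeness.

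\begin{lem}\label{odd}
A delta-matroid lies in $\OO$ if and only if none of its minors is isomorphic to a twist of $S$. Moreover, $\OO$ is closed under unions, and in particular under direct sums.
\end{lem}

\begin{proof}
Odd exchange passes to minors and twists, and it fails in $S$. Conversely, suppose it fails for $(X,Y)$ with $|X\sd Y|$ minimum. After twisting and restricting, we may assume that $X=\emptyset$ and $Y=E$. No singleton is feasible, and by minimality $E$ is the only feasible set of odd size. Symmetric exchange from $E$ towards $\emptyset$ then shows that every $E-u$ is feasible. If $|E|=3$ we have $S$. If $|E|\ge5$, exchange from $\emptyset$ gives a feasible pair $Z$, and odd exchange fails for $(Z,E)$, contradicting minimality.

Now let $D_1,D_2\in\OO$, and let $X$ and $Y=Y_1\sqcup Y_2$ be feasible in $D_1\vee D_2$, with $Y_i\in\F_i$ and $|X\sd Y|$ odd. Regard sets as $0$--$1$ vectors. Among the pairs $(X_1,X_2)\in\F_1\times\F_2$ whose sum $Z=X_1+X_2$ satisfies $\|Z-X\|_1\le1$, choose one minimizing $|X_1\sd Y_1|+|X_2\sd Y_2|$.

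If $Z=X$, then some $|X_i\sd Y_i|$ is odd, and odd exchange gives a better pair. So $Z$ differs from $X$ in exactly one coordinate $u$. Suppose $Z_u\ne Y_u$. A unit step from $Z_u$ towards $Y_u$ then leads to $X_u$, and this step is made by toggling $u$ in some $X_i$ with $u\in X_i\sd Y_i$. Symmetric exchange in $D_i$ now gives a better pair. Hence $Z_u=Y_u\ne X_u$, and $Z=X\sd u$ is the required feasible set.
\end{proof}

In particular, a class closed under minors and twists lies in $\OO$ exactly when it does not contain $S$.

\begin{lem}\label{basic}
We have $(D|A)_{\min}=D_{\min}|A$ for all $A\subseteq E$. If $e$ is not a ribbon loop, then $(D/e)_{\min}=D_{\min}/e$, $n(D/e)=n(D)$ and $g(D/e)=g(D)$. If in addition $D\in\OO$, then $t(D/e)=t(D)$.
\end{lem}

\begin{proof}
Suppose a basis $B$ of $D_{\min}$ contains $e$ and some feasible set avoids $e$. Exchange from $B$ at $e$ gives a basis avoiding $e$. So the coloops of $D_{\min}$ are those of $D$, and the first claim follows by deleting elements one at a time.

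Let $e$ lie in a basis $B$. The claims about $(D/e)_{\min}$ and $n$ are immediate. If a largest feasible set avoids $e$, exchange towards $B$ at $e$ gives a largest feasible set containing $e$. Hence $g$ is preserved. If $D$ is even then so is $D/e$. If $D\in\OO$ is odd, then $B\sd u$ is feasible for some $u$, and $u\notin B$ by minimality. Thus $D/e$ is odd.
\end{proof}

\section{Canonical forms}\label{forms}

Contracting a non-loop edge of a ribbon graph does not change the underlying surface with boundary. This suggests the following substitute for homeomorphism.

\begin{defi}
On a minor-closed class $\C$, let $\approx$ be the equivalence relation generated by isomorphism and by $D\approx D/e$, where $D\in\C$ and $e$ is not a ribbon loop of $D$.
\end{defi}

The relation depends on $\C$. Every $D$ is equivalent to a normal delta-matroid, namely $D/B$ for a basis $B$ of $D_{\min}$. If $\C$ is closed under direct sums, then $\approx$ is compatible with them.

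\begin{defi}\label{ample}
Let $\C$ contain $T$ and be closed under minors, twists and direct sums. We call $\C$ \emph{ample} if one of the following holds.
\begin{enumerate}
\item[(A1)] Its members are even, and it is closed under parallel extension.
\item[(A2)] It is closed under parallel extension and loop complementation.
\item[(A3)] It consists of all delta-matroids representable by symmetric matrices over some fixed field.
\item[(A4)] It is $\OO$, or the class of all delta-matroids.
\end{enumerate}
\end{defi}

\begin{prop}\label{examples}
The even delta-matroids, those representable by alternating matrices over a fixed field, and those of orientable ribbon graphs form classes of type (A1). The ribbon-graphic, binary and vf-safe delta-matroids form classes of type (A2). Classes of type (A3) are closed under parallel extension.
\end{prop}

\begin{proof}
Closure under the operations other than parallel extension is standard; see \cite{Bou88,BH13,CMNR1,CMNR2}. Parallel extension preserves evenness. In a ribbon graph it is realized by doubling an edge so as to create a face of length two. For $D(M)*A$, if $h\notin A$ we repeat the row and column of $h$. If $h\in A$, we add a row and a column whose only nonzero entries are $\pm1$ in position $h$. In both cases we then twist by $A$.

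For the vf-safe class we use a theorem of Bonin, Chun and Noble~\cite{BCN}. A \emph{3-minor} is formed by deletions, contractions and operations $D\mapsto(D+e)/e$. They show that the vf-safe class is closed under 3-minors, and that every set system with a feasible set that is not vf-safe has a three-element 3-minor that is not vf-safe.

Let $N$ be the parallel extension of a vf-safe $D$ at $h$ by $e$. The 3-minor operations at other elements commute with this extension. Removing $e$ (or, symmetrically, $h$) from the parallel extension of a vf-safe $D'$ gives $D'$, $(D'/h)\oplus L$ or $((D'*h)+h)*h$, all of which are vf-safe. The only remaining three-element 3-minors of $N$ are parallel extensions of two-element delta-matroids. These are binary, and hence vf-safe.
\end{proof}

The next two lemmas imitate cutting a handle or a crosscap off a surface.

\begin{lem}\label{move}
Let $\C$ be closed under minors and twists, and let $N\in\C$ be normal, with $\{e,f\}$ feasible and $\{e\}$ infeasible. Then $N\setminus e\approx(N/f)*e$.
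\end{lem}

\begin{proof}
In $N*e$ the empty set is infeasible, while $\{e\}$ and $\{f\}$ are feasible. So neither $e$ nor $f$ is a ribbon loop, and
\[
N\setminus e=(N*e)/e\approx(N*e)/f=(N/f)*e.\qedhere
\]
\end{proof}

\begin{lem}\label{split}
Let $\C$ be ample of type (A1), (A2) or (A3), and let $D\in\C$ be normal.
\begin{enumerate}
\item If $\{f,h\}$ is feasible but $\{f\}$ and $\{h\}$ are not, then $D\approx(D/\{f,h\})\oplus T$.
\item If $\{h\}$ is feasible, then $D\approx(D/h)\oplus P$.
\end{enumerate}
\end{lem}

\begin{proof}
For a family $\A$, write $\A e=\{X\cup e:X\in\A\}$.

For the first part, let $\A$ consist of the sets $X\subseteq E-\{f,h\}$ with $X\cup\{f,h\}\in\F$, and $\B$ of those with $X\cup f\in\F$. Then $\emptyset\in\A$ and $\emptyset\notin\B$. Let $N$ be the parallel extension of $D$ at $h$ by $e$. Lemma~\ref{move} gives $D\approx D_1=(N/f)*e$, and $D_1$ has feasible family
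\[
\A\ \cup\ \B e\ \cup\ \A he .
\]
Let $N_1$ be the parallel extension of $D_1$ at $e$ by $e'$. It is normal, $\{e',h\}$ is feasible in it, and $\{e'\}$ is not. Hence $D_1\approx(N_1/h)*e'$. The latter has feasible family $\A\cup\A ee'$, so it is $(D/\{f,h\})\oplus T$.

The second part is vacuous in type (A1). In the other types we construct a normal $N\in\C$ such that $N\setminus e=D$, the set $\{e\}$ is infeasible, and $N/h=(D/h)\oplus P$ with $P$ on the element $e$. Since $P*e=P$, Lemma~\ref{move} then finishes the proof.

In type (A2), take the parallel extension at $h$ by $e$, and loop complement at $e$. If $\A$ and $\B$ are the feasible families of $D/h$ and $D\setminus h$, the result has feasible family
\[
\B\ \cup\ \A h\ \cup\ (\A\sd\B)e\ \cup\ \A he .
\]
As $\emptyset\in\A\cap\B$, it has the required properties.

In type (A3), write $D=D(M)$, so that $M_{hh}\ne0$. Repeat the row and column of $h$ with index $e$, but make the $(e,e)$ entry zero. Subtracting row and column $h$ from row and column $e$ shows that the principal minor on $X\cup\{h,e\}$ is $-M_{hh}$ times that on $X\cup h$. So this matrix gives $N$.
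\end{proof}

\begin{thm}\label{canon}
Let $\C$ be ample and $D,D'\in\C$. If $S\notin\C$, then $D\approx D'$ if and only if they have the same $n$, $g$ and $t$. If $S\in\C$, then $D\approx D'$ if and only if they have the same $n$ and $g$. In particular, with $n=n(D)$ and $g=g(D)$,
\[
D\approx\begin{cases}L^{n-g}\oplus T^{g/2}&\text{if $D$ is even},\\ L^{n-g}\oplus P^{g}&\text{if $D$ is odd}.\end{cases}
\]
\end{thm}

\begin{proof}
Necessity follows from Lemmas~\ref{odd} and~\ref{basic}. For sufficiency we may assume that $D$ and $D'$ are normal.

\medskip\noindent\emph{Types (A1), (A2) and (A3).}
If $D$ has a nonempty feasible set, then by symmetric exchange it has a feasible singleton or pair. So one part of Lemma~\ref{split} applies, and the contraction occurring there is again normal. By induction, $D\approx L^i\oplus T^j\oplus P^k$ for some $i,j,k$. This sum has $n=i+2j+k$ and $g=2j+k$, and is odd exactly when $k>0$. In type (A1) we have $k=0$, and we are done.

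In the other two types, consider $D_0=(123,\{\emptyset,1,2,3,23,123\})$. It is obtained from $(123,\{\emptyset,12,13\})$, a parallel extension of $T$, by loop complementing every element. It is also represented over every field by
\[
\begin{pmatrix}1&1&1\\1&1&0\\1&0&1\end{pmatrix}.
\]
So $D_0\in\C$. Splitting off the element $1$ by Lemma~\ref{split} gives $D_0\approx T\oplus P$. Splitting off $2$ and then $3$ gives $D_0\approx P^3$. We may therefore arrange that $j=0$ or $k=0$, and then $(n,g,t)$ determines $(i,j,k)$. This settles the case $S\notin\C$.

If $S\in\C$, Lemmas~\ref{move} and~\ref{split} give
\[
T=S\setminus1\approx(S/2)*1=(13,\{\emptyset,3,13\})\approx P^2 .
\]
So we may arrange that $j=0$, and then $(n,g)$ determines $(i,k)$.

\medskip\noindent\emph{Type (A4).}
Both classes are closed under union with uniform matroids. Let $K$ be the set of sizes of the feasible sets of $D$, so that $|E|=n$, $0\in K$ and $\max K=g$. Let $V(n,K)$ be the set system on $n$ elements in which a set is feasible exactly when its size lies in $K$.

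Take a disjoint copy $E'$ of $E$, and put $\widetilde D=D\vee U_{n,E\cup E'}$. Its feasible sets are obtained by adding $n$ further elements to a feasible set of $D$. Both $E$ and $E'$ are bases of $\widetilde D_{\min}$, so
\[
D=\widetilde D/E'\approx\widetilde D/E=V(n,K).
\]
In particular $V(n,K)\in\C$. Call $k$ a \emph{gap} if $0<k<g$ and $k\notin K$. Symmetric exchange in $V(n,K)$ shows that $k-1,k+1\in K$ for every gap $k$.

Suppose $\C=\OO$. If $D$ is even, then $K=\{0,2,\dots,g\}$. If $D$ is odd and $k$ is a gap, choose $k'\in K$ with the parity of $k$. If $k'>k$, apply odd exchange from a set of size $k-1$ towards a superset of size $k'$. If $k'<k$, apply it from a set of size $k+1$ towards a subset of size $k'$. Either way $k\in K$, a contradiction. So $K=\{0,1,\dots,g\}$. Thus $K$ is determined by $g$ and $t$, as required.

Suppose finally that $\C$ is the class of all delta-matroids. We show that any gap $k$ can be filled. Regard $V(n,K)$ as having ground set $E$, take $e\notin E$, and let $W=V(n,K)\vee U_{1,E\cup e}$. The feasible sets of $W$ are the subsets of $E\cup e$ with size in $K+1$. Form $W'$ by declaring one more set $Z\subseteq E$, of size $k+1$, to be feasible.

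Every $Z\sd u$ is feasible in $W$, so symmetric exchange holds from $Z$. To check it from a feasible $X\neq Z$ towards $Z$ at $u$, note that it is trivial if $X\sd Z=\{u\}$. Otherwise choose $v\in X\sd Z$ with $v\neq u$, and exchange in $W$ from $X$ towards $Z\sd v$. Hence $W'$ is a delta-matroid.

All singletons are bases of $W'_{\min}$. So for $f\in Z$ we have
\[
V(n,K)=W'/e\approx W'/f .
\]
The right-hand side is normal and its set of feasible sizes is $K\cup\{k\}$, so it is equivalent to $V(n,K\cup\{k\})$. Repeating this gives $D\approx V(n,\{0,1,\dots,g\})$, which depends only on $n$ and $g$.
\end{proof}

\section{The recipe theorem}\label{recipesec}

Fix a commutative ring $\R$ with unity and elements $\sigma,\tau,x\in\R$. A \emph{Tutte function} on a minor-closed class $\C$ is a map $F:\C\to\R$ such that
\begin{equation}\label{dc}
F(D)=\begin{cases}\sigma F(D\setminus e)+\tau F(D/e)&\text{if $e$ is ordinary},\\ xF(D/e)&\text{if $e$ is a coloop}.\end{cases}
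\end{equation}
A function is \emph{multiplicative} if it takes direct sums to products and has value $1$ on the delta-matroid with empty ground set.

We first describe all Tutte functions, with no assumption on the class or the coefficients. The method is inversion over subsets, in the spirit of \cite{Tut47}. For $\psi:\C\to\R$, put
\[
\widehat\psi(D)=\sum_{A\subseteq E}\kappa_A\,\psi(D|A),\qquad\text{where }\kappa_A=\sigma^{n(E)-n(A)}(x-\tau)^{r(E)-r(A)}.
\]
Call a function $\phi$ on the normal members of $\C$ \emph{admissible} if $\tau\phi(N)=\tau\phi(N')$ whenever $N\approx N'$. For such a $\phi$, the value
\[
\psi_\phi(D)=\tau^{r(D)}\phi(D/B)
\]
does not depend on the choice of a basis $B$ of $D_{\min}$.

\begin{thm}\label{general}
For every minor-closed class $\C$, the map $\phi\mapsto\widehat{\psi_\phi}$ is a bijection from the admissible functions to the Tutte functions on $\C$. If $\C$ is closed under direct sums, then $\widehat{\psi_\phi}$ is multiplicative if and only if $\phi$ is.
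\end{thm}

\begin{proof}
Since $\kappa_E=1$, induction on $|E|$ shows that every function on $\C$ equals $\widehat\psi$ for exactly one $\psi$.

Let $e$ be an element of $D$ that is not a ribbon loop. By Lemma~\ref{basic}, the terms of $\widehat\psi(D)$ with $e\notin A$ add up to $\sigma\widehat\psi(D\setminus e)$ if $e$ is ordinary, and to $(x-\tau)\widehat\psi(D/e)$ if $e$ is a coloop. If $e\in A$, then $e$ is not a ribbon loop of $D|A$, and the coefficient of $A-e$ in $\widehat\psi(D/e)$ is $\kappa_A$. In both cases of \eqref{dc}, the left side minus the right side for $F=\widehat\psi$ is therefore
\[
\sum_{A\ni e}\kappa_A\bigl(\psi(D|A)-\tau\psi((D|A)/e)\bigr).
\]
By induction on $|E|$, it follows that $\widehat\psi$ is a Tutte function if and only if
\begin{equation}\label{psi}
\psi(D)=\tau\psi(D/e)\quad\text{whenever $D\in\C$ and $e$ is not a ribbon loop}.
\end{equation}

Each $\psi_\phi$ satisfies \eqref{psi}, as we see by choosing $B$ to contain $e$, and it restricts to $\phi$ on normal delta-matroids. Conversely, let $\psi$ satisfy \eqref{psi}, and let $\phi$ be this restriction. Then $\psi(D)=\tau^{r(D)}\phi(D/B)$ for every basis $B$. If $B=C\cup e$ and $B'=C\cup f$ are bases differing in one element, then
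\[
\tau\phi(D/B)=\psi(D/C)=\tau\phi(D/B').
\]
By basis exchange, $\tau\phi(D/B)$ is independent of $B$. It is thus unchanged by contracting any element that is not a ribbon loop, and so is constant on each $\approx$-class. Hence $\phi$ is admissible and $\psi=\psi_\phi$.

Finally, $\widehat\psi(D\oplus D')-\widehat\psi(D)\widehat\psi(D')$ equals
\[
\sum_{A,A'}\kappa_A\kappa_{A'}\bigl(\psi(D|A\oplus D'|A')-\psi(D|A)\psi(D'|A')\bigr).
\]
By induction, $\widehat\psi$ is multiplicative exactly when $\psi$ is. Also $\psi_\phi$ is multiplicative exactly when $\phi$ is.
\end{proof}

We can now write down the recipe. For $a,b,c\in\R$, and with $n=n(D)$ and $g=g(D)$, let
\[
\omega(D)=\begin{cases}a^{n-g}c^{g/2}&\text{if $D$ is even},\\ a^{n-g}b^{g}&\text{if $D$ is odd},\end{cases}
\]
and define
\begin{equation}\label{U}
U(D)=\sum_{A\subseteq E}\sigma^{n(E)-n(A)}\,\tau^{r(A)}\,(x-\tau)^{r(E)-r(A)}\,\omega(D|A).
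\end{equation}
All exponents are nonnegative integers. The polynomial $R$ is the case $\sigma=\tau=1$, $a=y$, $b=yzw$, $c=y^2z^2$. Direct calculation gives $U(L)=\sigma+a$, $U(P)=\sigma+b$ and $U(T)=\sigma^2+2\sigma a+c$.

\begin{thm}[The recipe theorem]\label{recipe}
Let $\C$ be an ample class, and suppose $\tau$ is not a zero divisor in $\R$. If $F$ is a multiplicative Tutte function on $\C$, then $F=U$, where
\begin{equation}\label{abc}
a=F(L)-\sigma,\qquad b=F(P)-\sigma,\qquad c=F(T)-2\sigma F(L)+\sigma^2 .
\end{equation}
The parameters that arise in this way are exactly the following.
\begin{enumerate}
\item If every member of $\C$ is even, then $b$ does not occur, and $a$ and $c$ are arbitrary.
\item If $\C$ has an odd member and $S\notin\C$, they are the triples with $b^3=bc$.
\item If $S\in\C$, they are the triples with $b^2=c$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{general}, $F=\widehat{\psi_\phi}$ for a multiplicative admissible $\phi$. Since $\tau$ is not a zero divisor, $\phi$ is constant on the normal members of each $\approx$-class. Evaluating $F$ on $L$, $P$ and $T$ gives $\phi(L)=a$, $\phi(P)=b$ and $\phi(T)=c$. Theorem~\ref{canon} now gives $\phi(D/B)=\omega(D)$ for every $D\in\C$ and every basis $B$ of $D_{\min}$. Hence $F=U$.

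In the second case, Theorem~\ref{canon} gives $P^3\approx P\oplus T$, so $b^3=bc$. In the third it gives $P^2\approx T$, so $b^2=c$.

Conversely, take parameters as listed. In the first two cases, $\omega$ is constant on $\approx$-classes by Lemma~\ref{basic}. It is clearly multiplicative on a sum of two even or two odd delta-matroids. For a mixed sum we need $b^kc^j=b^{k+2j}$ for $k\ge1$, which follows from $b^3=bc$. In the third case $\omega=a^{n-g}b^g$ for both parities, and this is also multiplicative and constant on classes. In every case Theorem~\ref{general}, with $\phi=\omega$, shows that $U$ is a multiplicative Tutte function.
\end{proof}

The second case includes the ribbon-graphic and the binary delta-matroids, and also $\OO$. The third includes the class of all delta-matroids, and also the vf-safe class, since a direct check shows that $S$ is vf-safe. In these last classes an invariant is determined by its values on $L$ and $P$ alone.

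The assumption on $\tau$ cannot be omitted, because for $\tau=0$ every $\phi$ is admissible. Without it, the same proof gives $\tau F=\tau U$, and Theorem~\ref{general} still lists all solutions.

Dropping multiplicativity extends the universality theorem of \cite{BR02} to delta-matroids.

\begin{cor}
Let $\C$ be ample, and suppose $\tau$ is not a zero divisor. The Tutte functions on $\C$ are exactly the sums \eqref{U} with $\omega(D|A)$ replaced by an arbitrary function of $(n(A),g(A),t(A))$ if $S\notin\C$, or of $(n(A),g(A))$ if $S\in\C$.
\end{cor}

\begin{proof}
Combine Theorems~\ref{canon} and~\ref{general}.
\end{proof}

\begin{cor}\label{largest}
Let $\sigma=\tau=1$. The polynomial $R(D;x,y,z,1)$ is a Tutte function on all delta-matroids. The polynomial $R(D;x,y,z,w)$ is a Tutte function on a class closed under minors and twists if and only if that class does not contain $S$.
\end{cor}

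\begin{proof}
We have $R=\widehat\psi$ for $\psi=y^nz^gw^t$. By Lemma~\ref{basic}, condition \eqref{psi} holds on $\OO$, and holds everywhere if $w=1$. It fails for $D=S*1$ and $e=1$, since $D$ is odd while $D/e=T$ is even.
\end{proof}

Thus $\OO$ is the largest class closed under minors and twists on which the four-variable polynomial obeys deletion--contraction, and Theorem~\ref{recipe} gives its universality there.

\section{Applications to ribbon graphs}\label{ribbonsec}

An invariant of ribbon graphs is not assumed to depend only on the delta-matroid, so one more step is needed. For this we use the induction of \cite{BR02,EMS}. A \emph{bouquet} is a ribbon graph with one vertex, and $G\cdot H$ denotes a one-point join. We use $L$, $P$ and $T$ also for the corresponding bouquets.

\begin{thm}\label{ribbon}
Let $\M$ be a class of ribbon graphs that is closed under deleting edges and contracting non-loop edges, and that contains all ribbon graphs with at most two vertices. Suppose $\tau$ is not a zero divisor and $\alpha\in\R$ is a unit. Let $F:\M\to\R$ satisfy the following.
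\begin{enumerate}
\item Equation~\eqref{dc} holds, with bridges in place of coloops.
\item $F$ has value $\alpha$ on a single vertex, and $\alpha F(G\cdot H)=F(G)F(H)$ for bouquets $G$ and $H$.
\item On a disjoint union of bouquets, $F$ is the product of its values on the components.
\end{enumerate}
Define $a,b,c$ by applying \eqref{abc} to $\alpha^{-1}F$. Then $b^3=bc$ and
\[
F(G)=\alpha^{k(G)}U(D(G)).
\]
Conversely, every triple with $b^3=bc$ gives such a function. The same holds with all ribbon graphs required to be orientable, in which case $b$ and the relation are omitted.
\end{thm}

\begin{proof}
The converse follows from Theorem~\ref{recipe}. For the direct statement, replace $F(G)$ by $\alpha^{-k(G)}F(G)$, so that $\alpha=1$. Theorem~\ref{general} applied to $\OO$ shows that $U(D(G))$ satisfies \eqref{dc} for arbitrary $a,b,c$. Hence so does $\Delta(G)=F(G)-U(D(G))$.

Assume that $\Delta$ vanishes on bouquets with fewer than $m$ edges. By \eqref{dc}, it then vanishes on all connected members of $\M$ of nullity less than $m$. Let $H$ be a bouquet with $m$ edges, and obtain $H'$ by sliding an end of one edge along another edge. Subdivide the latter edge into $e$ and $f$, and stop the slide at the new vertex. This gives a two-vertex ribbon graph $G$ with $G/e\cong H$ and $G/f\cong H'$. Both $G\setminus e$ and $G\setminus f$ are connected and have nullity $m-1$. So $\tau\Delta(H)=\Delta(G)=\tau\Delta(H')$, and therefore $\Delta(H)=\Delta(H')$.

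By the classification of surfaces, such slides take $H$ to a join of copies of $L$ and $T$, or to a join of copies of $L$ and $P$ (see \cite[Proposition 1]{MM}). On these joins both $F$ and $U$ are multiplicative, and they agree on the factors. Thus $\Delta$ vanishes on all bouquets.

It follows that $0=U(P\oplus T)-U(P)U(T)=b^3-bc$. So $U$ is multiplicative, and $\Delta$ vanishes on disjoint unions of bouquets. By \eqref{dc} it vanishes on $\M$. Slides and subdivisions preserve orientability, so the orientable case is proved in the same way.
\end{proof}

The recipe of \cite{EMS} has $\sigma=\tau=1$. In our notation, its additional hypothesis is that there are $u,v\in\R$ with
\[
a^2u^2=c,\qquad auv=b,\qquad v^2=v .
\]
Under that hypothesis $\omega=a^nu^gv^t$, and Theorem~\ref{ribbon} reduces to their formula $F(G)=\alpha^{k(G)}R(G;x,a,u,v)$. For an example not covered by it, let $F$ count spanning quasi-trees. Then $\sigma=\tau=x=\alpha=1$, $a=0$ and $b=c=1$, so no nonzero ring contains a suitable $u$.

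The March 2009 version of \cite{EMS} is stated for any minor-closed class containing $L$, $P$ and $T$. Its proof uses two-vertex ribbon graphs, and some hypothesis supplying them is needed. To see this, let $\M$ consist of the ribbon graphs $G$ such that every connected component of $D(G)$ has at most three elements. Let $N$ be the delta-matroid of three mutually interlaced untwisted loops. Define $F$ as a product over the components of $D(G)$, where a component isomorphic to $N$ contributes $R(N)+1$, and any other component $D'$ contributes $R(D')$. The recurrence at a non-loop edge involves only the component containing it, which is not $N$, and minors with at most two elements. So $F$ is a multiplicative Tutte function. It agrees with $R$ on $L$, $P$ and $T$, but $F\ne R$. For delta-matroids, Theorem~\ref{general} gives the correct statement for an arbitrary minor-closed class.

Comparing Theorems~\ref{recipe} and~\ref{ribbon} tells us exactly how far a ribbon graph invariant extends.

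\begin{cor}
Let $F$ be defined on all ribbon graphs and satisfy the hypotheses of Theorem~\ref{ribbon} with $\alpha=1$. Then $F$ extends uniquely to a multiplicative Tutte function on $\OO$. It extends to one on all delta-matroids if and only if $b^2=c$, and that extension is also unique.
\end{cor}

\section{Orientability}\label{orient}

Corollary~\ref{largest} shows that $w$ must be given up on general delta-matroids. Ellis-Monaghan and Sarmiento asked, at the end of Section~3 of \cite{EMS}, whether anything is lost by giving it up on ribbon graphs. Orientability itself can be read from $R(G;x,y,z,1)$; see \cite{EGMNV}. Their question is whether all of $R(G;x,y,z,w)$ can be recovered, or whether $R$ separates some pair of ribbon graphs that no evaluation with $w=1$ does. We show that there is such a pair. The use of threefold symmetry is borrowed from Tutte's rotors~\cite{Tut74}.

We describe a ribbon graph by one cyclic word for each vertex. Each edge occurs twice, and it is twisted when exactly one occurrence is barred. The word $\overline W$ is obtained by reversing $W$ and toggling every bar. Replacing the word of a vertex by its bar flips that vertex, and does not change the ribbon graph.

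\begin{thm}\label{wneeded}
There are bouquets $G_1$ and $G_2$ with seven edges such that
\[
R(G_1;x,y,z,1)=R(G_2;x,y,z,1)\quad\text{but}\quad R(G_1;x,y,z,w)\ne R(G_2;x,y,z,w).
\]
\end{thm}

\begin{proof}
Let
\[
W_0=1\,\bar3\,4\,6,\qquad W_1=2\,\bar1\,5\,4,\qquad W_2=3\,\bar2\,6\,5 .
\]
The relabelling $\rho=(1\,2\,3)(4\,5\,6)$ takes $W_i$ to $W_{i+1}$, with indices modulo $3$. Define
\begin{align*}
G_1&=(s\,W_0\,s\,W_1\,\overline{W_2})=(s\,1\,\bar3\,4\,6\,s\,2\,\bar1\,5\,4\,\bar5\,\bar6\,2\,\bar3),\\
G_2&=(W_0\,s\,W_1\,s\,\overline{W_2})=(1\,\bar3\,4\,6\,s\,2\,\bar1\,5\,4\,s\,\bar5\,\bar6\,2\,\bar3).
\end{align*}
For a bouquet,
\[
R(G;x,y,z,1)=\sum_A y^{|A|}z^{1+|A|-bc(A)} .
\]
Since $G_1\setminus s=G_2\setminus s$, the terms with $s\notin A$ agree.

The vertex together with the untwisted loop $s$ is an annulus. Replace it by two vertex discs, one for each of its boundary circles, and call the result $G_i/s$. For $s\in A$, the number of boundary components of $A$ in $G_i$ equals that of $A-s$ in $G_i/s$. Here
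\[
G_1/s=(W_0)(W_1\overline{W_2}),\qquad G_2/s=(W_1)(\overline{W_2}W_0).
\]
Applying $\rho$ to the first gives $(W_1)(W_2\overline{W_0})$. Flipping the second vertex then gives $(W_1)(W_0\overline{W_2})$, which is $G_2/s$. So $G_1/s\cong G_2/s$, and the terms with $s\in A$ have the same sum for both bouquets. This proves the equality.

Setting $w=0$ retains only the subsets of the untwisted loops, which in both bouquets are $2,3,4,s$. These four loops form the bouquets
\[
(s\,3\,4\,s\,2\,4\,2\,3)\text{ in }G_1,\qquad(3\,4\,s\,2\,4\,s\,2\,3)\text{ in }G_2 .
\]
The interlacement graph of the first is the path $3,s,4,2$. That of the second is the triangle $4,s,2$ with an isolated vertex $3$. The Euler genus of an orientable bouquet is the rank over $GF(2)$ of the adjacency matrix of its interlacement graph (see \cite{CMNR1}), and these ranks are $4$ and $2$. Thus the coefficient of $y^4$ is $z^4$ in $R(G_1;x,y,z,0)$ and $z^2$ in $R(G_2;x,y,z,0)$.
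\end{proof}

The equality at $w=1$ says that $G_1$ and $G_2$ have the same number of edge subsets with each value of $(n,g)$. Hence no invariant in Theorem~\ref{ribbon} with $b^2=c$ distinguishes them. The relation $b^2=c$, which is forced on the class of all delta-matroids, therefore loses information already for ribbon graphs.

\end{document}
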